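\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\fix}{fix}

\title{Finite Categories with Hereditary Category Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finite categories, and in particular which finite monoids, have hereditary algebras over a given field. This removes the EI hypothesis from a theorem of Li. Once idempotents are split, every morphism of a finite category is a retraction, followed by a string of irreducible morphisms, followed by a section. Heredity forces this factorization to be unique and the automorphism groups to have invertible orders. These two conditions are sufficient when the sandwich matrices are invertible. In general they must be supplemented by explicit linear conditions on the kernels of the sandwich matrices, and we show that such a supplement is unavoidable.
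\end{abstract}

\section{Introduction}

This paper concerns the representations of \textit{finite categories}, that is, categories with finitely many morphisms, over a field $k$. Examples are finite monoids, and finite EI categories, in which all endomorphisms are invertible. The representations of a finite category $\C$ are the modules over its category algebra $k\C$, and we ask when this algebra is hereditary.

Li \cite{Li} answered the question for finite EI categories. The automorphism groups must have orders invertible in $k$, and each non-isomorphism must factor uniquely into unfactorizable morphisms. Lackmann and Li \cite{LL} extended this to a large class of infinite EI categories. In the presence of non-identity idempotents, the results known to us concern special classes of monoids. Margolis, Saliola and Steinberg \cite{MSS} computed the global dimension for left regular bands. The quiver is known for $\mathcal J$-trivial monoids \cite{DHST} and, more generally, for rectangular monoids \cite{MS}, so that for these heredity can be tested by counting paths. Here we treat all finite categories.

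Passing to a skeleton of the idempotent completion preserves finiteness and does not change the representations. So we assume that $\C$ is skeletal and that its idempotents split. Write $G_x$ for the automorphism group of an object $x$. A \textit{section} is a morphism with a left inverse, and a \textit{retraction} is one with a right inverse. A morphism $t$ is \textit{irreducible} if it is neither, and if $t=gf$ implies that $f$ is a section or $g$ is a retraction. These morphisms were used in \cite{MS} to describe quivers of monoids. We show that every morphism has a \textit{normal form}
\[
s\,t_n\cdots t_1\,r \qquad (n\geqslant 0),
\]
where $r$ is a retraction, the $t_j$ are irreducible and $s$ is a section. We say that $\C$ has the \textit{Unique Factorization Property} (UFP) if normal forms are unique up to automorphisms of the intermediate objects. For EI categories this is the property of the same name in \cite{Li}.

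Our first theorem gives the homological meaning of the UFP. Let $K=\bigoplus_x kG_x$. For a $K$-module $V$, let $\Delta(V)$ and $\nabla(V)$ be the induced and coinduced modules of Clifford--Munn--Ponizovskii theory, which are recalled in section 3.

\begin{theorem}\label{thmA}
For a finite category $\C$ and a field $k$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Ext^2_{k\C}(\Delta(V),\nabla(V'))=0$ for all $K$-modules $V,V'$.
\item[(b)] $\Ext^n_{k\C}(\Delta(V),\nabla(V'))=0$ for all $K$-modules $V,V'$ and all $n\geqslant 2$.
\item[(c)] Every $|G_x|$ is invertible in $k$, and $\C$ has the UFP.
\end{itemize}
If they hold, then $k\C$ is quasi-hereditary of global dimension at most $2\ell+1$, where $\ell$ is the greatest length of a composable string of non-invertible sections.
\end{theorem}

The case $\ell=0$ is Li's theorem. Von Neumann regular categories have the UFP, and for them quasi-heredity is known \cite{Putcha,BD}; a bound of this type for regular monoids is due to Nico \cite{Nico}. The bound $2\ell+1$ is attained for every $\ell$.

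To decide heredity when $\ell>0$ we need the \textit{sandwich matrices}. For objects $a,w$, the matrix $M(a,w)$ has a row for each retraction $r:w\to a$ and a column for each section $s:a\to w$. Its entry is $1$ if $rs=1_a$, and $0$ otherwise. Let $S,R,I\subseteq k\C$ be the spans of the sections, the retractions and the irreducible morphisms. Let $S_+$ and $R_+$ be the spans of the non-invertible sections and retractions. Let $N\subseteq S_+$ be spanned by the linear relations among the columns of the matrices $M(a,w)$, and $N'\subseteq R_+$ by the relations among their rows. Then $N$ is a left ideal of the algebra $S$, and $N'$ is a right ideal of $R$. Put
\[
E=N/S_+N,\qquad E'=N'/N'R_+,
\]
\[
W=\pr\big((S_++I)N+N'(I+R_+)+N'N\big),
\]
where the linear map $\pr$ fixes sections, retractions and irreducible morphisms, and sends all other morphisms to zero. All these spaces are $K$-bimodules. Throughout, $\otimes$ means $\otimes_K$.

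\begin{theorem}\label{thmB}
Let $\C$ be a finite category and $k$ a field. Then $k\C$ is hereditary if and only if
\begin{itemize}
\item[(1)] every $|G_x|$ is invertible in $k$;
\item[(2)] $\C$ has the UFP;
\item[(3)] $N$ is projective over $S$, and $N'$ is projective over $R$;
\item[(4)] there is an isomorphism of $K$-bimodules
\[
W\oplus(E'\otimes I\otimes E)\cong\big((S_+\oplus I)\otimes E\big)\oplus\big(E'\otimes(I\oplus R_+)\big)\oplus(E'\otimes E).
\]
\end{itemize}
\end{theorem}

Condition (4) says that the products spanning $W$ have the expected rank, where $E'\otimes I\otimes E$ corrects for triple products counted twice.

Conditions (3) and (4) are vacuous if the sandwich matrices are invertible. Thus (1) and (2) alone characterize heredity for EI categories, for $\mathcal J$-trivial monoids and for all block groups. For $\mathcal R$-trivial monoids the last two conditions become a counting condition independent of $k$. For regular categories they say that one explicit linear map is injective, which gives an analogue in dimension one of the Munn--Ponizovskii criterion for semisimplicity (see \cite{St}).

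One might hope that in general $k$ enters only through the group orders and the ranks of the sandwich matrices, as it does for semisimplicity. This is false. There is a monoid with seven elements, trivial subgroups and all-ones sandwich matrices whose algebra is hereditary exactly when $\operatorname{char}k\neq2$.

Section 2 constructs normal forms and shows that the UFP is equivalent to the connectedness of certain categories of factorizations. This is the combinatorial core of the paper. Theorem \ref{thmA} is proved in section 3. In section 4 we combine it with a comparison of Cartan matrices to prove Theorem \ref{thmB}. Section 5 contains the special cases and the examples.

The field $k$ is arbitrary. Modules are finite dimensional, and are left modules unless we say otherwise. Morphisms compose from right to left.

\section{Unique Factorization in Finite Categories}

The idempotent completion of a finite category has the idempotents as objects, and its morphisms $e\to e'$ are the morphisms $\alpha$ with $e'\alpha e=\alpha$. It is finite, and it has the same representations because idempotents split in vector spaces. For a monoid, the objects of a skeleton correspond to the regular $\mathcal J$-classes, and their automorphism groups are the maximal subgroups; see \cite{MS}. So the following costs no generality.

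\medskip
\noindent\textbf{Convention:} \textit{$\C$ is finite and skeletal, and every idempotent of $\C$ has the form $sr$ with $rs$ an identity.}
\medskip

We use three elementary facts.

(F1) Sections are closed under composition, and if $gf$ is a section then so is $f$. Dually, retractions are closed under composition, and if $gf$ is a retraction then so is $g$.

(F2) In a finite monoid, one-sided inverses are two-sided. Hence ``$x$ is a retract of $y$'' is a partial order on the objects. \textit{We name the objects $1,\dots,m$ so that the usual order refines this partial order.} For $j\leqslant i$, a non-invertible morphism $i\to j$ is then not a section, and a non-invertible morphism $j\to i$ is not a retraction. A non-identity idempotent on $i$ factors through an object less than $i$.

(F3) Every sufficiently long string of non-invertible endomorphisms of $i$ has a segment whose composite is a non-identity idempotent. To see this, colour each pair of positions by the composite between them. Ramsey's theorem gives a monochromatic triple. Its colour is idempotent, and is non-invertible by (F1) and (F2).

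\begin{definition}
A factorization $(g,f)$ of $\alpha=gf$ is \textit{proper} if $f$ is not a section and $g$ is not a retraction. Its \textit{middle object} is the target of $f$. We call $\alpha$ \textit{reducible} if it has a proper factorization.
\end{definition}

By (F1) the morphisms fall into five disjoint classes: automorphisms, non-invertible sections, non-invertible retractions, irreducible morphisms and reducible morphisms. Each class is stable under composition with automorphisms.

\begin{definition}
A \textit{normal form} of $\alpha:x\to y$ is an expression of $\alpha$ as a composite
\[
x\xrightarrow{\ r\ }z_0\xrightarrow{\ t_1\ }z_1\longrightarrow\cdots\xrightarrow{\ t_n\ }z_n\xrightarrow{\ s\ }y\qquad(n\geqslant0)
\]
with $r$ a retraction, each $t_j$ irreducible and $s$ a section. The $z_j$ are its \textit{vertices}, and $(st_n\cdots t_{j+1},\,t_j\cdots t_1r)$ is its \textit{cut} at $z_j$. Another normal form $s't_n'\cdots t_1'r'$ is \textit{equivalent} to it if it has the same sequence of vertices and there are $\gamma_j\in G_{z_j}$ with
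\[
r'=\gamma_0r,\qquad t_j'=\gamma_jt_j\gamma_{j-1}^{-1},\qquad s'=s\gamma_n^{-1}.
\]
The category $\C$ has the \textit{UFP} if any two normal forms of the same morphism are equivalent.
\end{definition}

Repeatedly refining a proper factorization need not terminate, because of the idempotents. To obtain a normal form we always factor through the least possible object.

\begin{proposition}\label{exist}
Every morphism has a normal form.
\end{proposition}

\begin{proof}
Let $\mu(\alpha)$ be the least middle object of a proper factorization of $\alpha$, or $m+1$ if there is none. We use descending induction on $\mu(\alpha)$. If $\mu(\alpha)=m+1$, then $\alpha$ is a section, a retraction or irreducible, and we are done.

Let $\mu(\alpha)=i\leqslant m$. Consider the expressions $\alpha=gu_p\cdots u_1f$, with $p\geqslant0$, in which $f$ is a non-section with target $i$, the $u_j$ are non-invertible endomorphisms of $i$, and $g$ is a non-retraction. For large $p$, (F3) and (F2) would give a proper factorization of $\alpha$ through an object less than $i$. So we can take $p$ maximal.

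Let $\beta$ be one of the factors $f,u_1,\dots,u_p,g$. By (F1), a proper factorization of $\beta$ through $j$ gives one of $\alpha$ through $j$, so $j\geqslant i$. Equality would contradict the maximality of $p$. Hence $\mu(\beta)>i$, and by induction $\beta$ has a normal form $st_n\cdots t_1r$.

If $\beta$ is one of $f,u_1,\dots,u_p$, it is a non-section with target $i$. Then $s$ is invertible, for otherwise $(s,t_n\cdots t_1r)$ would be a proper factorization of $\beta$ through an object less than $i$. Dually, $r$ is invertible if $\beta$ is one of $u_1,\dots,u_p,g$. We may therefore concatenate the normal forms of the factors, absorbing the automorphisms between them.
\end{proof}

\begin{lemma}\label{push}
Let $(g,f)$ be any factorization of $\alpha$, with middle object $i$. Then some normal form of $\alpha$ has a cut $(g_0,f_0)$, at a vertex $\leqslant i$, with the following properties. If $f$ is not a section, neither is $f_0$. If $g$ is not a retraction, neither is $g_0$.
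\end{lemma}

\begin{proof}
If $f=sf'$ with $s$ a non-invertible section, replace $(g,f)$ by $(gs,f')$. If $g=g'r$ with $r$ a non-invertible retraction, replace $(g,f)$ by $(g',rf)$. By (F1) each move preserves both properties. Each move lowers the middle object, so we reach a pair $(g_0,f_0)$ to which no move applies. A normal form of $f_0$ then ends with an automorphism, and one of $g_0$ begins with an automorphism. They concatenate to the required normal form.
\end{proof}

For $0\leqslant i\leqslant m$, let $\F_i(\alpha)$ be the category whose objects are the proper factorizations of $\alpha$ with middle object $\leqslant i$, and whose arrows are
\[
h:(gh,f)\longrightarrow(g,hf).
\]
We count the empty category as connected, and consider the statements
\[
(\mathrm{P}_i)\qquad \F_i(\alpha)\text{ is connected for every morphism }\alpha\text{ of }\C.
\]

Let $(g,f)\in\F_i(\alpha)$ have middle object $i$. Its \textit{neighbours} are the objects of $\F_{i-1}(\alpha)$ joined to it by an arrow. By (F2), the neighbours with an arrow to $(g,f)$, and those with an arrow from $(g,f)$, are respectively the images of the objects under the functors
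\begin{equation}\label{nbr}
\begin{aligned}
\F_{i-1}(f)&\to\F_{i-1}(\alpha),&(h,f')&\mapsto(gh,f'),\\
\F_{i-1}(g)&\to\F_{i-1}(\alpha),&(g',h)&\mapsto(g',hf).
\end{aligned}
\end{equation}

\begin{lemma}\label{descent}
Suppose that $(\mathrm P_i)$ holds, where $i\geqslant1$. Then:
\begin{itemize}
\item[(i)] every non-invertible endomorphism of $i$ factors through an object less than $i$;
\item[(ii)] $(\mathrm P_{i-1})$ holds.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The full subcategory on $1,\dots,i$ satisfies our convention. Apply Proposition \ref{exist} in this subcategory to a counterexample. All vertices of the normal form equal $i$, so we obtain a non-invertible endomorphism $t$ of $i$ with $\F_i(t)$ empty.

We claim that every object of $\F_i(t^n)$ has the form
\[
(t^{n-j}\gamma^{-1},\,\gamma t^j),\qquad 0<j<n,\quad\gamma\in G_i.
\]
This is true for $n=1$. For $n\geqslant2$ such objects exist, so by $(\mathrm P_i)$ it suffices to show that an arrow with one end of this form has its other end of this form. Let $h:(t^{n-j}\gamma^{-1}h,f')\to(t^{n-j}\gamma^{-1},\gamma t^j)$ be an arrow. If $h$ is invertible, there is nothing to prove. Otherwise $(\gamma^{-1}h,f')\in\F_i(t^j)$ by (F2). By induction on $n$ this pair equals some $(t^{j-l}\delta^{-1},\delta t^l)$, and the source of $h$ is $(t^{n-l}\delta^{-1},\delta t^l)$. Arrows in the other direction are dual. This proves the claim.

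However, some power $t^n$ is a non-identity idempotent, and its splitting is a proper factorization through an object less than $i$. This is a contradiction.

(ii) By (i), a non-invertible arrow between two objects of $\F_i(\alpha)$ with middle object $i$ factors through an object of $\F_{i-1}(\alpha)$. Also, isomorphic objects have the same neighbours. So a zigzag in $\F_i(\alpha)$ between objects of $\F_{i-1}(\alpha)$ can be replaced by one in $\F_{i-1}(\alpha)$, provided that for each $(g,f)$ with middle object $i$ the neighbours of $(g,f)$ lie in one component of $\F_{i-1}(\alpha)$.

A neighbour mapping to $(g,f)$ is joined, by the composite arrow, to every neighbour receiving a map from $(g,f)$. By \eqref{nbr}, the proviso can therefore fail only if one of $\F_{i-1}(f)$ and $\F_{i-1}(g)$ is empty and the other is disconnected. We exclude this in three steps.

If $\alpha$ is an endomorphism of $i$, then $f$ and $g$ are non-invertible endomorphisms of $i$, and both categories are non-empty by (i). Hence $\F_{i-1}(\alpha)$ is connected.

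If $\alpha$ has target $i$, then $\F_{i-1}(g)$ is non-empty by (i) and connected by the first step. Hence $\F_{i-1}(\alpha)$ is connected. The case where $\alpha$ has source $i$ is dual.

For general $\alpha$, the morphism $f$ has target $i$ and $g$ has source $i$. Both categories are connected by the second step, and so $\F_{i-1}(\alpha)$ is connected.
\end{proof}

\begin{proposition}\label{conn}
The category $\C$ has the UFP if and only if $(\mathrm P_m)$ holds, that is, if and only if the proper factorizations of each morphism form a connected category.
\end{proposition}

\begin{proof}
Assume the UFP. The moves in the proof of Lemma \ref{push} connect any object of $\F_m(\alpha)$ to a proper cut of a normal form. By the UFP this cut is isomorphic to a cut of one fixed normal form. Any two proper cuts of the latter are joined by the composite of the morphisms between them. So $(\mathrm P_m)$ holds.

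Conversely, assume $(\mathrm P_m)$. By Lemma \ref{descent}, both $(\mathrm P_i)$ and part (i) of that lemma hold for all $i$. The normal forms of an automorphism have $n=0$ and $r,s$ invertible, and they are all equivalent. In a normal form of a non-invertible $\alpha$, absorb $r$ and $s$ into the adjacent factors whenever they are invertible. This gives a \textit{word} $\alpha=x_p\cdots x_1$: its letters are neither invertible nor reducible, only $x_1$ may be a retraction, and only $x_p$ may be a section. Segments of words are words, and cutting a word between two letters gives a proper factorization. We must show that two words for $\alpha$ differ only by automorphisms of the objects between letters, which we call interior objects.

\textit{Claim.} Suppose $p\geqslant2$, and let $(g,f)$ be a cut at an occurrence of the least interior object $i$. Then every object of $\F_i(\alpha)$ is isomorphic to $(g,f)$. In particular, $\F_{i-1}(\alpha)$ is empty.

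We use induction on $p$. Each of $f$ and $g$ is a single letter, or a shorter word with interior objects $\geqslant i$. So $\F_{i-1}(f)$ and $\F_{i-1}(g)$ are empty, and $(g,f)$ has no neighbours by \eqref{nbr}. By Lemma \ref{descent}(i), every arrow of $\F_i(\alpha)$ with an end isomorphic to $(g,f)$ is then invertible. The claim follows from $(\mathrm P_i)$.

Now take two words for $\alpha$. If one has length one, then $\alpha$ is not reducible, so both have length one and they coincide. Otherwise the claim shows that both have least interior object $\mu(\alpha)$, and that their cuts there are isomorphic. After inserting an automorphism we may assume that these cuts are equal. Induction on the length, applied to the two halves, completes the proof.
\end{proof}

\begin{remark}\label{triang}
Suppose that $\C$ has the UFP. Then the vertices of a normal form are distinct, since the powers of a cycle of irreducible morphisms would be infinitely many different morphisms. The automorphisms and irreducible morphisms thus generate a finite free EI category in the sense of \cite{Li}, with algebra $T=\bigoplus_{n\geqslant0}I^{\otimes n}$. Equivalence classes of normal forms give a basis of $S\otimes T\otimes R$, so multiplication is an isomorphism of $(S,R)$-bimodules
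\begin{equation}\label{STR}
S\otimes T\otimes R\cong k\C.
\end{equation}
\end{remark}

\section{Representations of Categories with Unique Factorization}

Put $A=k\C$. Let $U$, $U'$ and $D$ be the spans of the non-sections, the non-retractions and the reducible morphisms. By (F1), $U$ is a left ideal and $U'$ is a right ideal. We have
\[
A=K\oplus S_+\oplus R_+\oplus I\oplus D,\qquad U'U=D.
\]
Let $\Sigma=A/U$ and $\Sigma'=A/U'$. They are an $(A,K)$-bimodule and a $(K,A)$-bimodule, with the sections and the retractions as bases. The \textit{induced} and \textit{coinduced} modules of a $K$-module $V$ are
\[
\Delta(V)=\Sigma\otimes V,\qquad\nabla(V)=\Hom_K(\Sigma',V).
\]
Since $M(a,a)$ is a permutation matrix, $N\subseteq S_+$ and $N'\subseteq R_+$. Put
\[
\Omega=U\oplus N,\qquad\Omega'=U'\oplus N',\qquad L=A/\Omega,\qquad L'=A/\Omega'.
\]

The next lemma is the Clifford--Munn--Ponizovskii description of the simple modules (see \cite{St}). We include the argument in our notation.

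\begin{lemma}\label{simple}
The space $\Omega$ is a left ideal of $A$ and a right $K$-submodule, and $N=S\cap\Omega$ is a left ideal of $S$. If $K$ is semisimple, then $V\mapsto L(V):=L\otimes V$ is a bijection between the isomorphism classes of simple $K$-modules and of simple $A$-modules. The dual statements hold for $\Omega'$, $N'$ and $L'$.
\end{lemma}

\begin{proof}
Let $x\in1_wS1_a$ and $h:w\to a$. The only sections $a\to a$ are the automorphisms, and they can occur in $hx$ only if $h$ is a retraction. In that case the coefficient of $\gamma\in G_a$ in $hx$ is the entry of $M(a,w)x$ in row $\gamma^{-1}h$. Hence
\[
\Omega1_a=\{x\in A1_a: 1_aAx\subseteq U\},
\]
which proves the first assertion. It also shows that $(\Omega/U)1_a$ is the largest submodule of $\Delta(kG_a)$ vanishing at $a$.

Let $K$ be semisimple and let $V$ be a simple $kG_a$-module. Passing to a direct summand, we see that the kernel of $\Delta(V)\to L(V)$ is the largest submodule vanishing at $a$. Since $\Delta(V)$ is generated by $1_a\Delta(V)=V$, the module $L(V)$ is simple. It determines $a$, as the least object where it is non-zero, and hence determines $V$.

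Conversely, let $Y$ be simple, and let $a$ be least with $1_aY\neq0$. The non-invertible endomorphisms of $a$ span an ideal of $1_aA1_a$, and by (F3) and (F2) a power of this ideal annihilates $Y$. So the ideal annihilates the simple $1_aA1_a$-module $V=1_aY$. Thus $V$ is a simple $kG_a$-module, and $1_aY\cong1_aL(V)$ over $1_aA1_a$. This implies $Y\cong L(V)$.
\end{proof}

Let $J_i$ be the ideal generated by the identities of the objects $1,\dots,i$, with $J_0=0$. Put $B_i=A1_i/J_{i-1}1_i$ and $B_i'=1_iA/1_iJ_{i-1}$.

\begin{lemma}\label{filt}
Suppose that $K$ is semisimple and that $\C$ has the UFP. Then:
\begin{itemize}
\item[(i)] $J_i/J_{i-1}\cong B_i\otimes B_i'$ as $A$-bimodules, and $A$ is quasi-hereditary;
\item[(ii)] $\Tor^A_n(U',U)=0$ for all $n\geqslant1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By the UFP we may speak of the vertices of a morphism, and they are distinct by Remark \ref{triang}. By Lemma \ref{push}, $J_i$ is spanned by the morphisms having a vertex $\leqslant i$. The first vertex of a morphism is a retract of its source. So $B_i$ has as a basis the morphisms $st_n\cdots t_1\gamma$, with $\gamma\in G_i$, whose other vertices exceed $i$. The dual holds for $B_i'$. Cutting at $i$ the morphisms with least vertex $i$ gives the isomorphism, by the UFP.

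The last vertex of a morphism is a retract of its target, so $1_iB_i=kG_i$. As $K$ is semisimple, $J_i/J_{i-1}$ is an idempotent ideal of $A/J_{i-1}$ which is projective on both sides. Thus the $J_i$ form a heredity chain in the sense of \cite{DR}.

(ii) If $J$ is an idempotent ideal of an algebra $\Lambda$ and is projective as a left module, then $\Tor^\Lambda_n(\Lambda/J,\Lambda/J)=0$ for $n\geqslant1$. So $\Tor$ between $\Lambda/J$-modules is the same over $\Lambda$ and over $\Lambda/J$. Therefore $\Tor^A_n(B_j',B_i)$ can be computed over $A/J_{\min(i,j)-1}$. One of the two modules is projective over this algebra, so
\begin{equation}\label{orth}
\Tor_n^A(B_j',B_i)=0\qquad(n\geqslant1).
\end{equation}

Call a vertex $z_j$ of $st_n\cdots t_1r$ \textit{admissible} if $t_j\cdots t_1r$ is not a section, that is, if $j\geqslant1$ or $r$ is not invertible. The submodule $J_iU$ is spanned by the composites $gf$ in which $f$ is a non-section with target $\leqslant i$. By Lemma \ref{push}, these are exactly the morphisms with an admissible vertex $\leqslant i$. Hence $J_iU/J_{i-1}U$ has as a basis the morphisms whose least admissible vertex is $i$.

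Put $X_i=1_iU/1_iJ_{i-1}U$. It has as a basis the non-sections into $i$ whose last vertex is $i$ and whose other admissible vertices exceed $i$. Cutting at $i$ shows, by the UFP, that multiplication is an isomorphism
\[
B_i\otimes X_i\cong J_iU/J_{i-1}U.
\]
So $U$ is filtered by direct summands of direct sums of the $B_i$. Dually, $U'$ is filtered by direct summands of direct sums of the $B_j'$. Now apply \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We first show that (a) forces $K$ to be semisimple. The functor $\Delta$ is exact, since $G_a$ acts freely on the sections with source $a$. Let $V,V'$ be $kG_a$-modules. There is a homomorphism
\[
\Delta(V')\to\nabla(V'),\qquad x\otimes v\mapsto\big(y\mapsto\pi(yx)v\big),
\]
where $\pi:A\to K$ deletes the non-invertible terms. At the object $a$ it is the identity of $V'$. Given a $2$-extension of $V$ by $V'$, apply $\Delta$, push out along this homomorphism, and evaluate at $a$. We recover the given extension. So (a) implies that $\Ext^2_{kG_a}$ vanishes identically. Being self-injective, $kG_a$ is then semisimple, and $|G_a|$ is invertible in $k$.

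We may therefore assume that $K$ is semisimple. Writing $*$ for the $k$-dual, we have
\[
\Ext^n_A(\Delta(V),\nabla(V'))\cong\Tor_n^A(V'^*\otimes\Sigma',\Sigma\otimes V)^*.
\]
These spaces vanish for all $V,V'$ if and only if $\Tor_n^A(\Sigma',\Sigma)=0$. By dimension shifting,
\begin{align*}
\Tor_2^A(\Sigma',\Sigma)&\cong\ker(U'\otimes_AU\to A),\\
\Tor_n^A(\Sigma',\Sigma)&\cong\Tor^A_{n-2}(U',U)\qquad(n\geqslant3).
\end{align*}
The space $U'\otimes_AU$ is presented by the proper factorizations $g\otimes f$, subject to the relations $gh\otimes f=g\otimes hf$. It has one basis vector for each component of each $\F_m(\alpha)$, and this vector maps to $\alpha$. So (a) is equivalent to $(\mathrm P_m)$, and hence to (c) by Proposition \ref{conn}. Lemma \ref{filt}(ii) then gives (b), which trivially implies (a). Quasi-heredity is Lemma \ref{filt}(i).

For the bound, let $d(a)\leqslant\ell$ be the greatest length of a string of non-invertible sections starting at $a$. Let $V$ be a simple $kG_a$-module. The kernel of $\Delta(V)\to L(V)$ is supported on objects $a'$ with $d(a')<d(a)$, so its composition factors belong to such objects. Induction on $d(a)$ gives $\Tor_n^A(\Sigma',L(V))=0$ for $n>1+d(a)$. The same induction in the first variable gives $\Tor_n^A(L',L)=0$ for $n>1+2\ell$. By Lemma \ref{simple}, this bounds the global dimension.
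\end{proof}

\section{Hereditary Category Algebras}

By Theorem \ref{thmA}, conditions (1) and (2) of Theorem \ref{thmB} are necessary for heredity. The decomposition \eqref{STR} shows that the third is necessary too.

\begin{lemma}\label{proj}
If $A$ is hereditary, then $N$ is projective over $S$ and $N'$ is projective over $R$.
\end{lemma}

\begin{proof}
By Theorem \ref{thmA} and \eqref{STR}, $A$ is a projective left $S$-module. The left ideal $\Omega$ is projective over $A$, hence over $S$. Since $\Omega=U\oplus N$ as $S$-modules, $N$ is projective over $S$. The other assertion is dual.
\end{proof}

\begin{lemma}\label{tor1}
We have $U'N\subseteq D+(S_++I)N$ and $N'U\subseteq D+N'(I+R_+)$. Moreover $\Omega'\Omega=D\oplus W$, and as $K$-bimodules
\[
\Tor_1^A(L',L)\cong(N\oplus I\oplus N')/W.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{exist}, $U'=(S_++I)A$. As $AN\subseteq\Omega=U\oplus N$, we get $U'N\subseteq D+(S_++I)N$. The second inclusion is dual. Hence
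\[
\Omega'\Omega=D+U'N+N'U+N'N=D\oplus W.
\]
Finally, $\Tor_1^A(L',L)\cong(\Omega'\cap\Omega)/\Omega'\Omega$ and $\Omega'\cap\Omega=N\oplus I\oplus N'\oplus D$.
\end{proof}

Suppose that $K$ is semisimple. By Lemma \ref{simple}, $A$ is hereditary if and only if $\Tor_2^A(L',L)=0$. All our constructions commute with extension of $k$. So heredity and condition (3) are unaffected by such an extension, and so is condition (4), by the Noether--Deuring theorem. \textit{We may thus take $k$ algebraically closed.}

A $K$-bimodule $X$ is then determined up to isomorphism by a square integer matrix $[X]$, indexed by the simple $K$-modules. Column $V$ lists the multiplicities of the simple modules in $X\otimes V$. We have $[X\otimes Y]=[X][Y]$. Put
\begin{gather*}
\sigma=[S],\qquad\rho=[R],\qquad\tau=[I],\qquad q=[\Tor_1^A(L',L)],\\
\lambda=[L]=\sigma-[N],\qquad\lambda'=[L']=\rho-[N'].
\end{gather*}
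The matrices $\sigma,\rho,\lambda,\lambda'$ are unitriangular by (F2).

\begin{lemma}\label{euler}
Suppose that $K$ is semisimple and that $\C$ has the UFP. Then $A$ is hereditary if and only if
\[
1-q=\lambda'\rho^{-1}(1-\tau)\sigma^{-1}\lambda.
\]
\end{lemma}

\begin{proof}
The right module $L'$ is semisimple, and $L'\otimes_AL=A/(\Omega'+\Omega)=K$. So for any $A$-module $Y$, the multiplicity of $L(V)$ in the top of $Y$ is that of $V$ in $L'\otimes_AY$.

Let $P(V)$ be the projective cover of $L(V)$. Let $c$ be the matrix whose column $V$ lists the multiplicities of the simple $K$-modules in $P(V)$. Taking $Y=A\otimes V$, which is projective, gives $[A]=c\lambda'$.

Next, $L'\otimes_A\rad P(V)\cong\Tor_1^A(L',L(V))$. So the $K$-multiplicities of the projective cover of $\rad P(V)$ form column $V$ of $cq$. Those of $\rad P(V)$ itself form column $V$ of $c-\lambda$. The algebra is hereditary if and only if every $\rad P(V)$ is projective, that is, if and only if $c(1-q)=\lambda$.

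By \eqref{STR}, $\tau$ is nilpotent and $[A]=\sigma(1-\tau)^{-1}\rho$. Substituting $c=[A]\lambda'^{-1}$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Conditions (1)--(3) are necessary by Theorem \ref{thmA} and Lemma \ref{proj}. We assume them, and show that heredity is equivalent to (4).

The ideal $S_+$ is nilpotent and $S/S_+=K$, so $S_+=\rad S$. A $K$-bimodule splitting $E\to N$ therefore gives a projective cover $S\otimes E\to N$, which is an isomorphism by (3). Dually, $E'\otimes R\cong N'$. Writing $\varepsilon=[E]$ and $\varepsilon'=[E']$, we obtain $\lambda=\sigma(1-\varepsilon)$ and $\lambda'=(1-\varepsilon')\rho$. By Lemma \ref{euler}, heredity is equivalent to
\[
1-q=(1-\varepsilon')(1-\tau)(1-\varepsilon).
\]
By Lemma \ref{tor1}, $q=\sigma\varepsilon+\tau+\varepsilon'\rho-[W]$. The equation thus becomes
\[
[W]+\varepsilon'\tau\varepsilon=(\sigma-1+\tau)\varepsilon+\varepsilon'(\tau+\rho-1)+\varepsilon'\varepsilon,
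\]
which is (4).
\end{proof}

At the cost of working with larger spaces, (3) and (4) can be replaced by a single condition of linear independence, which involves no group characters.

\begin{proposition}
Assume (1) and (2). For each object $i$ choose $kG_i$-module complements
\[
1_i\Omega=Y_i\oplus1_iJ_{i-1}\Omega,\qquad\Omega'1_i=Y_i'\oplus\Omega'J_{i-1}1_i.
\]
Then $A$ is hereditary if and only if the multiplication map $\bigoplus_iY_i'\otimes Y_i\to A$ is injective.
\end{proposition}

\begin{proof}
The map factors through $\nu:\bigoplus_iY_i'\otimes Y_i\to\Omega'\otimes_A\Omega$. In $\Omega'\otimes_A\Omega$, the image of $\Omega'1_i\otimes1_i\Omega$ is spanned by that of $Y_i'\otimes Y_i$ and by tensors with smaller middle object. So $\nu$ is surjective, by induction on $i$. Injectivity of the multiplication map thus implies that
\[
\Tor_2^A(L',L)\cong\ker(\Omega'\otimes_A\Omega\to A)
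\]
vanishes, and so $A$ is hereditary.

Conversely, let $A$ be hereditary. Then this kernel vanishes, and $\Omega$ and $\Omega'$ are projective. By Lemma \ref{filt}(i), $\Omega'\otimes_A\Omega$ has a filtration with factors
\[
\Omega'\otimes_AB_i\otimes B_i'\otimes_A\Omega\cong Y_i'\otimes Y_i.
\]
Comparing dimensions shows that $\nu$ is bijective.
\end{proof}

\section{Applications and Examples}

Statements about a finite monoid refer to a skeleton of its idempotent completion. If a section $s$ has left inverses $r$ and $r'$, then $sr$ and $sr'$ are idempotents generating the same right ideal. So if each $\mathcal R$-class of the monoid contains at most one idempotent, every section has a unique left inverse. A \textit{block group} is a finite monoid in which each $\mathcal R$-class and each $\mathcal L$-class contains at most one idempotent. Examples are $\mathcal J$-trivial monoids and monoids whose idempotents commute. The sandwich matrices of a block group, like those of an EI category, are permutation matrices.

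\begin{corollary}
Suppose that the non-empty sandwich matrices of $\C$ are invertible over $k$, as is the case for EI categories and block groups. Then $k\C$ is hereditary if and only if every $|G_x|$ is invertible in $k$ and $\C$ has the UFP.
\end{corollary}

\begin{proof}
Here $N=N'=0$, so (3) and (4) hold trivially.
\end{proof}

Next suppose only that every section has a unique left inverse, as in an $\mathcal R$-trivial monoid. Write $s\approx s'$ if the sections $s,s'$ have the same left inverse, and let $\Lambda$ be the set of $\approx$-classes. On the non-retractions, take the equivalence relation generated by $gs\sim gs'$, where $g$ is a non-retraction and $s\approx s'$. Let $\Gamma$ be the set of classes which contain no reducible morphism. Let $\mathrm{Sec}_+$ and $\mathrm{Irr}$ be the sets of non-invertible sections and of irreducible morphisms. Using the product of bisets over the automorphism groups, form
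\[
\Theta_j=(\mathrm{Sec}_+\sqcup\mathrm{Irr})\times_G\underbrace{\mathrm{Sec}_+\times_G\cdots\times_G\mathrm{Sec}_+}_{j}\times_G\Lambda\qquad(j\geqslant0).
\]
For such a biset $X$ and $(u,v)\in G_b\times G_a$, let $\fix_{u,v}X$ be the number of elements $x\in X$ from $a$ to $b$ with $ux=xv$.

\begin{corollary}
Suppose that every section has a unique left inverse. Then $k\C$ is hereditary if and only if every $|G_x|$ is invertible in $k$, the category has the UFP, and
\[
\fix_{u,v}\Gamma=\sum_{j\geqslant0}(-1)^j\fix_{u,v}\Theta_j
\]
for all automorphisms $u,v$. In particular, the answer depends on $k$ only through the invertibility of the group orders.
\end{corollary}

\begin{proof}
We may assume (1) and (2), and take $k$ algebraically closed. Each column of a sandwich matrix contains exactly one $1$, and no row is zero. So $N'=0$, and $N$ is spanned by the differences $s-s'$ with $s\approx s'$. Hence $\lambda'=\rho$, $\lambda=[k\Lambda]$ and $U'/U'\Omega\cong k\Gamma$.

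Since $\Omega'=U'$ and $U'/(U'\cap\Omega)\cong S_+/N$, we have $q=[k\Gamma]-(\lambda-1)$. The equation of Lemma \ref{euler} becomes
\[
[k\Gamma]=(\sigma-1+\tau)\sigma^{-1}\lambda=\sum_{j\geqslant0}(-1)^j[k\Theta_j],
\]
because $\sigma^{-1}=\sum_j(-1)^j(\sigma-1)^j$. By (1), this can be tested on ordinary or Brauer characters. The character of a permutation module counts fixed points.
\end{proof}

A category is \textit{regular} if for each morphism $\alpha$ there is a morphism $\beta$ with $\alpha\beta\alpha=\alpha$.

\begin{corollary}\label{regular}
A regular category $\C$ has the UFP and has no irreducible morphisms. Its algebra is hereditary if and only if every $|G_x|$ is invertible in $k$ and the map
\[
\Phi:(S_+\otimes E)\oplus(E'\otimes R_+)\oplus(E'\otimes E)\longrightarrow S_+\oplus R_+,\qquad x\otimes y\mapsto\pr(xy),
\]
is injective. Here $E$ and $E'$ are identified with arbitrary $K$-bimodule complements of $S_+N$ in $N$ and of $N'R_+$ in $N'$.
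\end{corollary}

\begin{proof}
Let $\alpha\beta\alpha=\alpha$, and split the idempotent $\beta\alpha$ as $s_0r$. Then $\alpha=(\alpha s_0)r$, and $\alpha s_0$ has the left inverse $r\beta$. So every morphism has the form $sr$. Such a morphism is a section, a retraction or reducible, whence $I=0$.

If $sr=s'r'$, composing with right inverses of $r$ and $r'$ gives $s=s'\gamma$ and $s'=s\delta$ for some $\gamma,\delta$. As sections are monomorphisms, $\gamma$ and $\delta$ are mutually inverse and $r'=\gamma r$. This is the UFP.

Assume (1). We claim that $\Phi$ has image $W=\pr(\Omega'\Omega)$. Since $N=SE$ and $N'=E'R$, the image contains $S_+N$ and $N'R_+$. By Lemma \ref{tor1} it contains $\pr(U'N+N'U)$. Furthermore,
\[
N'1_iN\subseteq E'E+N'1_iS_+N+N'R_+1_iN\subseteq E'E+\sum_{j<i}\Omega'1_j\Omega.
\]
By induction on $i$, the image contains $\pr(\Omega'1_i\Omega)$ for all $i$. This proves the claim.

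As $I=0$, condition (4) is now equivalent to the injectivity of $\Phi$. Injectivity also gives $S\otimes E\cong N$ and $E'\otimes R\cong N'$, and hence (3).
\end{proof}

\begin{example}
The bound in Theorem \ref{thmA} is attained. Let $\mathcal B$ be generated by $s,s':a\to w$ and $r,r':w\to a$, subject to $rs=rs'=r's=r's'=1_a$. This category is regular, and $(r-r')(s-s')=0$. By Corollary \ref{regular}, $k\mathcal B$ has global dimension at least $2$.

Let $\C$ be the product of $\mathcal B^\ell$ with the category $\bullet\to\bullet$. Its irreducible morphisms are the pairs consisting of an identity and the non-identity arrow. So it inherits the UFP from the regular category $\mathcal B^\ell$. Its longest string of non-invertible sections has length $\ell$. By the K\"unneth formula, $k\C$ has global dimension at least $2\ell+1$.
\end{example}

Our last example shows that heredity is not determined by the category, the invertibility of its group orders and the ranks of its sandwich matrices. Some further linear condition such as (4) is therefore needed in any general criterion.

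\begin{example}
Fix $n\geqslant2$. Let $\C$ have a zero object and further objects $a,b,w_1,\dots,w_{n-1}$. Apart from the zero morphisms, its generators are
\[
s_j,s_j':a\to w_j,\quad p_j:w_j\to a,\quad u_j:b\to w_j,\quad r_j,r_j':w_j\to b,\quad t_j:a\to b
\]
for $1\leqslant j<n$. With $t_n$ denoting the zero morphism, the relations are
\begin{gather*}
p_js_j=p_js_j'=1_a,\qquad r_ju_j=r_j'u_j=1_b,\qquad p_ju_j=0,\\
r_js_j=t_1,\qquad r_j's_j'=t_j,\qquad r_js_j'=t_{j+1},\qquad r_j's_j=0.
\end{gather*}
They shorten every path of length two with middle object $w_j$, and no two of their left sides overlap. So the non-zero morphisms correspond bijectively to the paths having no $w_j$ as an interior object.

From this list one sees that $\C$ satisfies our convention and has trivial automorphism groups. The non-zero, non-invertible sections are the $s_j,s_j',u_j$, and the corresponding retractions are the $p_j,r_j,r_j'$. The irreducible morphisms are $t_1,\dots,t_{n-1}$. A zero morphism has a single normal form, whose only vertex is the zero object. The other normal forms are the paths just described. So $\C$ has the UFP. All entries of its sandwich matrices are $1$, so their ranks do not depend on $k$.

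The spaces $N=E$ and $N'=E'$ have bases $\{s_j-s_j'\}$ and $\{r_j-r_j'\}$. Both $(S_+\oplus I)\otimes E$ and $E'\otimes(I\oplus R_+)$ vanish. Hence (3) holds, and (4) says that the $n-1$ vectors
\[
\pr\big((r_j-r_j')(s_j-s_j')\big)=t_1+t_j-\pr(t_{j+1})\qquad(1\leqslant j<n)
\]
are linearly independent, where $\pr(t_n)=0$. The quotient of the $(n-1)$-dimensional space $I$ by these vectors is $k/nk$. Therefore
\[
k\C\text{ is hereditary}\iff n\text{ is invertible in }k.
\]
For $n=2$ every object is a retract of $w_1$, so $\C$ is equivalent to the idempotent completion of the endomorphism monoid
\[
\{1,\ s_1p_1,\ s_1'p_1,\ u_1r_1,\ u_1r_1',\ u_1t_1p_1,\ 0\}
\]
of $w_1$. This is the monoid with seven elements mentioned in the introduction.
\end{example}

\end{document}
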